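# Newton-like dynamics on adjoint orbits

Claude

*Autonomous unpublished manuscript*

## Global Hopf bifurcation and cascades of tori for compact Lie groups

**Abstract.** Kowalski and Rembieliński introduced a Newton-like equation on a Lie algebra and found a global Hopf bifurcation for $SU(2)$. In higher rank their equation preserves spheres rather than group orbits. We extend the $SU(2)$ equation, with the same force, to every compact semisimple Lie algebra and every type of adjoint orbit, so that the orbits themselves attract. On the limiting orbit, almost every solution is shown to approach one connected set, which is determined by a convex projection. A global Hopf bifurcation with an explicit threshold follows for every orbit type. On a Hermitian symmetric orbit it is the first step of an exactly solvable Landau–Hopf cascade: the attractor is a single torus whose dimension rises from zero to the rank of the orbit. On regular orbits the number of frequencies rises to the rank of the group.

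## 1. Introduction

Lie groups can be used to build dissipative systems with attractors of a prescribed shape. Following Okniński's work on group recurrences, Kowalski and Rembieliński [1] proposed the equation

$$
\ddot X+\beta\dot X+\frac{|\dot X|^2}{|X|^2}X=e^{X}Ye^{-X}-Y, \tag{1.1}
$$

where $X(t)$ and the fixed element $Y$ belong to a Lie algebra. (Our matrices are $i$ times theirs.) For $\beta>0$ the norm $|X|$ tends to a constant. For $su(2)$ the limiting sphere is an adjoint orbit. An asymptotic argument in [1] indicates that an equilibrium on it loses global stability to a limit cycle as $\beta$ decreases.

In higher rank a sphere is not an orbit. The sequel [2] treats (1.1) as a system on a sphere and reports numerical evidence of chaos for $SU(2)\times SU(2)$. On true orbits, the closest systems known to us are the double bracket gradient flow [3,4] and the conservative pendulum of Bolsinov and Jovanović [5]. Neither has an attracting cycle. Successive births of tori go back to Hopf's model of turbulence [6] and have been found numerically in coupled oscillators [7]. Tori generated by a continuous symmetry also occur in the model of [8]. We know of no extension of the global bifurcation of [1] to orbits of higher-rank groups.

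This paper gives such an extension and follows the attractor beyond the first bifurcation. Section 2 sets up the equation, which coincides with (1.1) for $su(2)$. Section 3 shows that solutions become rigid rotations and identifies the set that attracts almost all of them. Section 4 derives the global Hopf bifurcation for all orbit types, and then the complete cascades on Hermitian symmetric and regular orbits. The rank-one case gives a rigorous version of the bifurcation of [1]. The convergence proof is in the appendix.

## 2. The Newton-like equation

Let $G$ be a compact connected semisimple group with Lie algebra $\mathfrak g$, and let $\langle\cdot,\cdot\rangle$ be minus the Killing form. Fix a maximal torus $T$ with Lie algebra $\mathfrak t$ and a closed Weyl chamber $\mathfrak t_+$. Roots are regarded as vectors of $\mathfrak t$. To each positive root $\alpha$ belongs a real plane $\mathfrak g_\alpha$, on which $\mathrm{ad}_H$, $H\in\mathfrak t$, has eigenvalues $\pm i\alpha(H)$. We write $Z^+$ for the point of $\mathfrak t_+$ conjugate to $Z$, and $G_Z$ for the centralizer of $Z$, which is connected. Throughout, $\beta>0$.

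Equation (1.1) need not preserve orbits. For $Y=0$, a solution starting tangentially to an orbit follows a great circle through the angle $|\dot X_0|/(\beta|X_0|)$. It can therefore end at $-X_0$, which is not conjugate to $X_0=i\,\mathrm{diag}(2,-1,-1)$. We keep the force in (1.1) and modify the left-hand side.

Choose a nonempty set $S$ of simple roots. Let $\sigma$ be the face of $\mathfrak t_+$ on which the roots of $S$ are positive and the other simple roots vanish. Its points have a common centralizer $K$, and we decompose $\mathfrak g=\mathfrak k\oplus\mathfrak m$ orthogonally. The elements

$$
X=\mathrm{Ad}_gA,\qquad g\in G,\quad A\in\sigma,
$$

form a manifold diffeomorphic to $G/K\times\sigma$. Every nonzero orbit lies in exactly one such manifold. Put $\mathfrak k_X=\mathrm{Ad}_g\mathfrak k$ and $\mathfrak m_X=\mathrm{Ad}_g\mathfrak m$, and let $P_X$ be the orthogonal projection onto $\mathfrak m_X$.

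Along a curve $X(t)$ we may choose $g$ so that $\Omega=\dot gg^{-1}\in\mathfrak m_X$. Then $\dot\Omega\in\mathfrak m_X$ as well. With $\dot X_\perp=\mathrm{Ad}_g\dot A$ we have

$$
\dot X=[\Omega,X]+\dot X_\perp,\qquad
\ddot X=a+[\Omega,[\Omega,X]]+\mathrm{Ad}_g\ddot A, \tag{2.1}
$$

where $a=[\dot\Omega,X]+2[\Omega,\dot X_\perp]\in\mathfrak m_X$. The last two terms of $\ddot X$ are the centripetal and radial accelerations.

Let $\Lambda=(-\mathrm{ad}_X^2)^{1/2}$ on $\mathfrak m_X$. Its eigenvalues are the positive values among the $\alpha(A)$. The force is

$$
e^XYe^{-X}-Y=\mathrm{ad}_X\big(p(\Lambda)P_XY+q(\Lambda)[X,Y]\big),
\qquad p(s)=\frac{\sin s}{s},\quad q(s)=\frac{1-\cos s}{s^2}. \tag{2.2}
$$

Fix a root that is positive on $\sigma$, the highest root if $\mathfrak g$ is simple, and let $r$ be its value at $A$. Our Newton-like equation is the system

$$
\mu\,a+\nu\,[\Omega,X]=e^XYe^{-X}-Y,\qquad
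\mu=\frac{q(\Lambda)}{q(r)},\quad \nu=\beta\,\frac{p(\Lambda)}{p(r)}, \tag{2.3a}
$$

$$
\ddot u_\alpha+\beta\dot u_\alpha=0,\qquad u_\alpha=\alpha(A)^2,\quad\alpha\in S. \tag{2.3b}
$$

The inertia $\mu$ and the friction $\nu$ are operators on $\mathfrak m_X$. Equation (2.3b) imposes on every invariant of the orbit the law that $|X|^2$ obeys in [1].

Suppose first that $\mathfrak g$ is simple and $S=\{\alpha_0\}$, where $\alpha_0$ has coefficient one in the highest root. We call this the *symmetric case*, since the orbits are then the irreducible compact Hermitian symmetric spaces. Here $\Lambda=r$, so we take $\mu=1$ and $\nu=\beta$ on the whole of $\sigma_0:=\sigma$. By (2.1), the system becomes

$$
\ddot X+\beta\dot X+\Big(\frac{\dot r^2}{r^2}-\mathrm{ad}_\Omega^2\Big)X=e^XYe^{-X}-Y,
\qquad \Omega=\frac{[X,\dot X]}{r^2}. \tag{2.4}
$$

The vector $\mathrm{ad}_\Omega^2X$ is normal to the orbit. Thus, on a fixed orbit, (2.4) is just (1.1) with the orbit as an ideal constraint. For $su(2)$ this vector equals $-|[\Omega,X]|^2X/|X|^2$, so (2.4) is exactly (1.1), and $r$ is the radius $|\mathbf x|$ of [1].

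Outside the symmetric case we consider (2.3) on

$$
\sigma_0=\{A\in\sigma:\ \alpha(A)<\pi\text{ for all roots }\alpha\},
$$

where $\mu$ and $\nu$ are positive definite.

Equation (2.3b) integrates to

$$
u_\alpha(t)=u_\alpha(0)+\beta^{-1}\dot u_\alpha(0)\,(1-e^{-\beta t}). \tag{2.5}
$$

Call the initial data *admissible* if $A(t)\in\sigma_0$ for $0\le t\le\infty$ and $\sin r\neq0$ at $t=\infty$. This is an open condition. For $su(2)$ it says only that the limiting radius is positive and not a multiple of $\pi$, as is also assumed in [1]. By (2.5), orbits are invariant, and each admissible solution approaches a single adjoint orbit exponentially fast.

Inserting (2.2) in (2.3a) and cancelling $\mathrm{ad}_X$, we obtain

$$
\dot\Omega+2J\Omega+D(\Omega-\omega P_XY)=-q(r)[X,Y],\qquad
\omega=-\frac{\sin r}{\beta r}, \tag{2.6}
$$

where $J=\mathrm{ad}_X^{-1}\mathrm{ad}_{\dot X_\perp}$ and $D=\mu^{-1}\nu$.

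The proofs below also cover two variants of (2.3).

First, they use only that $D$ is smooth, equivariant, symmetric and positive. We may therefore take scalar coefficients $\mu=1$, $\nu=\beta$ and the force $p(r)[X,Y]+q(r)[X,[X,Y]]$. This gives (2.6) with $D=\beta$. It also reduces to (1.1) for $su(2)$, and it allows $\sigma_0=\sigma$ for every orbit type.

Second, they use only that the radial variables obey an autonomous, exponentially stable linear system. Given $A_*\in\sigma_0$ with $\sin r\ne0$, choose a diffeomorphism $\psi$ of the convex set $\sigma_0$ onto $\mathbb R^S$ with $\psi(A_*)=0$. Replace (2.3b) by $\ddot\psi+\beta\dot\psi+\psi=0$. Then all initial data over $\sigma_0$ are admissible, and the prescribed orbit of $A_*$ attracts all of them.

## 3. Rotating solutions to the Newton-like equation

From now on $A$, $r$, $\omega$ and $D$ denote their limiting values, and $\mathcal O=\mathrm{Ad}(G)A\cong G/K$. After a conjugation we may assume that

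$$
B:=-Y\in\mathfrak t_+ .
$$

Give $G/K$ the normal metric, in which the velocity of $x=gK$ is represented isometrically by $\Omega$. Each $Z\in\mathfrak g$ generates a Killing field, represented by $P_XZ$. Its inner product with $\dot x$ is $\langle\Omega,Z\rangle$. Differentiating this and using the Killing equation shows that the covariant acceleration $\nabla_t\dot x$ is represented by $\dot\Omega$. Moreover, $[X,Y]$ is the gradient of $\langle X,Y\rangle$.

The friction in (2.6) therefore acts relative to the Killing field $\kappa=\omega P_XY$. We pass to the rotating frame $x(t)=e^{t\omega Y}y(t)$. The velocity and acceleration of $x$ are the images of

$$
\dot y+\kappa,\qquad \nabla_t\dot y+2\nabla_{\dot y}\kappa+\nabla_\kappa\kappa .
$$

The operator $\Gamma=2\nabla\kappa$ is skew, and $\nabla_\kappa\kappa=-\frac12\operatorname{grad}|\kappa|^2$. Hence (2.6) becomes

$$
\nabla_t\dot y+(D+\Gamma)\dot y+\omega^2\operatorname{grad}U=f, \tag{3.1}
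$$

where $U$ is the function on $\mathcal O$ given by

$$
U(X)=-c\langle X,B\rangle-\tfrac12|P_XB|^2,\qquad
c=\frac{q(r)}{\omega^2}=\frac{\beta^2}{1+\cos r}. \tag{3.2}
$$

The remainder $f$ collects the term with $J$ and the differences between the coefficients and their limits. It is a smooth function of $y$, $\dot y$ and the radial variables. It vanishes for motion on $\mathcal O$, and for some $\tau>0$ it satisfies

$$
|f|\le Ce^{-\tau t}(1+|\dot y|). \tag{3.3}
$$

Each critical point $X_*$ of $U$ thus gives a *rotating solution*

$$
X(t)=e^{t\omega Y}X_*e^{-t\omega Y}. \tag{3.4}
$$

For motion on $\mathcal O$, the classical Jacobi energy

$$
\mathcal E=\tfrac12|\dot y|^2+\omega^2U \tag{3.5}
$$

satisfies $\dot{\mathcal E}=-\langle D\dot y,\dot y\rangle$. In the appendix we prove that every admissible solution is asymptotic to a solution (3.4). We also prove that, for almost all initial data, the Hessian of $U$ at $X_*$ is positive semidefinite. It remains to find the critical points with this property.

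Let $X=\mathrm{Ad}_gA$ and $Z=\mathrm{Ad}_{g^{-1}}B$, and let $Z_{\mathfrak k}$ be the projection of $Z$ onto $\mathfrak k$. Completing the square gives

$$
U=\tfrac12|\Phi(Z)|^2-\tfrac12|B|^2-\tfrac12c^2|A|^2,\qquad \Phi(Z)=Z_{\mathfrak k}-cA. \tag{3.6}
$$

Since $A$ is central in $\mathfrak k$, the map $\Phi$ is a moment map for the action of $K$ on the compact connected symplectic manifold $\mathcal O_B=\mathrm{Ad}(G)B$.

We use Kirwan's theorem on the function $|\Phi|^2$ [9]; see [10] for the retraction. Its critical set is a finite disjoint union of closed sets, on each of which it is constant. The manifold is a corresponding disjoint union of locally closed submanifolds, each of which deformation retracts onto its critical set. These strata have even codimension, and at a critical point the codimension equals the index of the Hessian.

Strata of codimension at least two cannot disconnect $\mathcal O_B$. Hence exactly one connected component of one stratum is open. The critical points of index zero therefore form a connected set on which $|\Phi|^2$ is constant, and this must be the minimum set. The maps $g\mapsto X$ and $g\mapsto Z$ are submersions with compact connected fibres, so these properties pass to $U$. Writing $\mathcal A$ for the set of global minima of $U$, we have:

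$$
\mathcal A\text{ is connected, and it contains every critical point of }U\text{ with }\operatorname{Hess}U\ge0. \tag{3.7}
$$

To locate $\mathcal A$, put

$$
\Delta=\{(A+V)^+:\ V\in\mathfrak m\}. \tag{3.8}
$$

The map $(X,V)\mapsto X+V$, $V\in\mathfrak m_X$, is the moment map of $T^*\mathcal O$ with a magnetic term [11], and it is proper. The image of a proper moment map on a connected manifold meets $\mathfrak t_+$ in a closed convex set [12]. So $\Delta$ is closed and convex. Let $\lambda$ be the point of $c\Delta$ nearest to $B$.

The quantity $|\Phi|=|B-P_XB-cX|$ is the distance from $B$ to the affine space $cX+\mathfrak m_X$. The union of these spaces is $\mathrm{Ad}(G)(c\Delta)$. Recall the standard inequality

$$
\langle H,Z\rangle\le\langle H,Z^+\rangle\qquad(H\in\mathfrak t_+,\ Z\in\mathfrak g), \tag{3.9}
$$

in which equality holds exactly when $Z\in\mathrm{Ad}(G_H)Z^+$. It shows that the points of the union nearest to $B$ are those of $\mathrm{Ad}(G_B)\lambda$. Consequently

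$$
\mathcal A=\mathrm{Ad}(G_B)\,\{X\in\mathcal O:\ \lambda-cX\in\mathfrak m_X\}. \tag{3.10}
$$

Finally, $\mathcal E$ is proper on $T\mathcal O$ and is minimal exactly on the rotating solutions through $\mathcal A$. Since $U$ has finitely many critical values, every solution on $\mathcal O$ with $\mathcal E$ close to its minimum tends to this set. We have arrived at the main result.

**Theorem 1.** *Let $G$, the orbit type, $Y$ and $\beta>0$ be arbitrary. Every admissible solution of (2.3) exists for all $t\ge0$. Its difference from some rotating solution (3.4) tends to zero, together with the derivative. For almost all admissible data, $X_*$ lies in the connected set (3.10) of the limiting orbit. The same holds for almost all data in each $T\mathcal O$, where the rotating solutions through $\mathcal A$ form an asymptotically stable set.*

The word "almost" cannot be omitted, even for $su(2)$. The linearization on $T\mathcal O$ at any equilibrium has trace $-\operatorname{tr}D<0$. So unstable equilibria also attract some nonconstant solutions.

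## 4. Dynamics on adjoint orbits

In this section $Y$ is regular, that is, $\alpha(B)>0$ for all positive roots. Then $G_B=T$, and $\mathrm{Ad}(G_B)$ can be dropped from (3.10). We fix $\mathcal O$ and vary $\beta$.

### 4.1. Global Hopf bifurcation

Let $\Omega=\sum\Omega_\alpha\in\mathfrak m$, with $\Omega_\alpha\in\mathfrak g_\alpha$. Expanding (3.2) gives

$$
U(e^\Omega Ae^{-\Omega})=U(A)+\tfrac12\sum_{\alpha(A)>0}\alpha(B)\big(c\,\alpha(A)-\alpha(B)\big)|\Omega_\alpha|^2+O(|\Omega|^3). \tag{4.1}
$$

By (3.7), $A\in\mathcal A$ exactly when $\beta\ge\beta_c$, where

$$
\beta_c^2=(1+\cos r)\max_{\alpha(A)>0}\frac{\alpha(B)}{\alpha(A)}. \tag{4.2}
$$

In that case $\lambda-cA\in\mathfrak m\cap\mathfrak t=0$. For any $X\in\mathcal A$, (3.10) then gives $c^2|A|^2=c^2|X|^2+c^2|A-X|^2$, so $\mathcal A=\{A\}$.

For $\beta<\beta_c$ the set $\mathcal A$ contains no equilibrium. Indeed, if $[X,B]=0$, then $U(X)=-c\langle X,B\rangle\ge U(A)>\min U$ by (3.9).

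Suppose that the maximum in (4.2) is attained at only one root $\gamma$. This excludes finitely many hyperplanes of $B$. Put $H_\gamma=\gamma/|\gamma|^2$. Choose $E_\gamma\in\mathfrak g_\gamma$ of the same length, and put $F_\gamma=[H_\gamma,E_\gamma]$. These three vectors span a copy of $su(2)$. Define

$$
N_\gamma(\theta,\varphi)=\cos\theta\,H_\gamma+\sin\theta\,(\cos\varphi\,E_\gamma+\sin\varphi\,F_\gamma).
$$

The points

$$
X=A+\gamma(A)\,(N_\gamma-H_\gamma) \tag{4.3}
$$

form a two-sphere in $\mathcal O$. On it $P_XB=\gamma(B)(H_\gamma-\cos\theta\,N_\gamma)$. Hence $\xi=B-P_XB-cX$ has the form

$$
\xi=\xi_0+\big(\gamma(B)\cos\theta-c\,\gamma(A)\big)N_\gamma, \tag{4.4}
$$

with a constant $\xi_0\in\ker\gamma\subset\mathfrak t$. Differentiating (3.6) gives $\operatorname{grad}U=[\xi,B]$. So for $\beta<\beta_c$ the parallel $\cos\theta=c\gamma(A)/\gamma(B)$ consists of critical points of $U$ on $\mathcal O$. The corresponding motion (3.4) is

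$$
\cos\theta=\frac{\beta^2}{\beta_c^2},\qquad \dot\varphi=\frac{\gamma(B)\sin r}{\beta r}. \tag{4.5}
$$

We now examine the Hessian of $U$ along this circle. By (3.6) and (4.4), it is positive in the $\theta$ direction. The torus $\exp(\ker\gamma)$ preserves $U$, fixes the sphere pointwise, and fixes no nonzero normal vector. Therefore the Hessian has no mixed terms between the sphere and its normal space in $\mathcal O$. As $\beta\uparrow\beta_c$, the circle shrinks to $A$. The normal block then tends to the part of (4.1) with $\alpha\ne\gamma$, which is positive definite.

Thus, for $\beta$ slightly below $\beta_c$, the circle is a nondegenerate manifold of local minima. It lies in $\mathcal A$ by (3.7), and it is isolated there. Since $\mathcal A$ is connected, the two coincide.

**Theorem 2.** *For $\beta\ge\beta_c$, almost every solution on $\mathcal O$ tends to the equilibrium $A$. For $\beta<\beta_c$, almost every solution tends to a nonconstant rotation. If one root attains the maximum in (4.2), then for $\beta$ in an interval $(\beta_c-\varepsilon,\beta_c)$ the limit cycle (4.3), (4.5) is asymptotically stable and attracts almost every solution on $\mathcal O$.*

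### 4.2. Dynamics on Hermitian symmetric orbits

In the symmetric case, which is equation (2.4), we can find $\mathcal A$ for all $\beta$. Every root takes one of the values $0,\pm r$ at $A$.

We use Harish-Chandra's strongly orthogonal roots. Let $R_1$ be the root system, and let $\gamma_j$ be the highest root of $R_j$. If $\alpha_0\perp\gamma_j$, let $R_{j+1}$ be the irreducible component of $R_j\cap\gamma_j^\perp$ that contains $\alpha_0$; otherwise stop. Each $R_j$ is generated by simple roots. Write $H_j$, $E_j$, $N_j$ for $H_{\gamma_j}$, $E_{\gamma_j}$, $N_{\gamma_j}$.

The following facts are classical [13, Ch. VIII, §7], [14]. The roots $\gamma_1,\dots,\gamma_\ell$ are long, $\gamma_j(A)=r$, and their copies of $su(2)$ commute. Their number $\ell$ is the rank of the symmetric space. Every $V\in\mathfrak m$ is $K$-conjugate to some $\sum v_jE_j$ with $v_1\ge\dots\ge v_\ell\ge0$.

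We also need

$$
H_1+\dots+H_j\in\mathfrak t_+,\qquad 1\le j\le\ell. \tag{4.6}
$$

Let $\alpha$ be a simple root, and let $i$ be the first index, if there is one, with $\alpha(H_i)\ne0$. Then $\alpha\in R_i$, for otherwise $\alpha$ would have fallen into a component orthogonal to $R_i$ at an earlier step. Hence $\alpha(H_i)\ge\frac12$. At most one of the numbers $\alpha(H_j)$ is negative, since two of them would give a root $\alpha+\gamma_j+\gamma_{j'}$ with value at least $2r$ at $A$. A negative value equals $-\frac12$, because $\gamma_j$ is long. This proves (4.6).

Rotating in each copy of $su(2)$ and using (4.6), we find

$$
\Big(A+\sum v_jE_j\Big)^+=A+\sum\Big(\sqrt{r^2+v_j^2}-r\Big)H_j. \tag{4.7}
$$

Therefore

$$
\Delta=\Big\{A+\sum t_jH_j:\ t_1\ge\dots\ge t_\ell\ge0\Big\}.
$$

Moreover, the right side of (4.7) determines the $v_j$. So two pairs $(X,V)$ with the same sum $X+V$ are conjugate, and (3.10) is a single $G_\lambda$-orbit.

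Put $b_j=\gamma_j(B)$. Since $\gamma_j-\gamma_{j+1}$ is a nonzero sum of simple roots, $b_1>\dots>b_\ell>0$. The $H_j$ are orthogonal, and the component of $B-cA$ along $H_j$ is $(b_j-cr)H_j$. Hence

$$
\lambda=cA+\sum_{j\le k}(b_j-cr)H_j,\qquad k=\#\{j:\ b_j>cr\}. \tag{4.8}
$$

Consider the $k$-dimensional torus

$$
X=A+r\sum_{j\le k}\big(N_j(\theta_j,\varphi_j)-H_j\big),\qquad
\cos\theta_j=\frac{cr}{b_j},\quad \varphi_j\in\mathbb R/2\pi\mathbb Z. \tag{4.9}
$$

On it $\lambda-cX=\sum_{j\le k}(b_jH_j-crN_j)$. The $j$th term is orthogonal to $N_j$ within the $j$th copy of $su(2)$, so it belongs to $\mathfrak m_X$. Thus the torus lies in $\mathcal A$.

To prove equality it suffices to show that $G_\lambda$ preserves the torus. This group is generated by $T$, which does preserve it, and by the root subgroups of the simple roots $\alpha$ with $\alpha(\lambda)=0$. By (4.8), $\lambda$ is a combination with strictly positive coefficients of the dominant vectors $A$ and $H_1+\dots+H_j$, $j\le k$. So such an $\alpha$ vanishes at $A$ and is orthogonal to $\gamma_1,\dots,\gamma_k$. As these roots are long, $\alpha\pm\gamma_j$ are not roots. The subgroup of $\alpha$ therefore fixes every point of (4.9).

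**Theorem 3.** *In the symmetric case put*

$$
\beta_j=\sqrt{\frac{b_j(1+\cos r)}{r}}\quad(1\le j\le\ell),\qquad \beta_0=\infty,\quad\beta_{\ell+1}=0. \tag{4.10}
$$

*For $\beta>0$ with $\beta_{k+1}\le\beta<\beta_k$, the $k$-dimensional torus (4.9) is asymptotically stable and attracts almost every solution of (2.4) on $\mathcal O$. The motion on it is*

$$
\cos\theta_j=\frac{\beta^2}{\beta_j^2},\qquad \dot\varphi_j=\frac{b_j\sin r}{\beta r},\qquad 1\le j\le k. \tag{4.11}
$$

The $\gamma_j$ are linearly independent. So for almost every $Y$ the frequencies are rationally independent, simultaneously for all $\beta$.

As an example, take $\mathfrak g=su(n)$ and $X=ir(\Pi-\ell/n)$, where $\Pi$ is an orthogonal projector of rank $\ell\le n/2$. The orbit is a Grassmannian. If $Y$ has eigenvalues $iy_1,\dots,iy_n$ with $y_1<\dots<y_n$, then

$$
b_j=y_{n+1-j}-y_j,\qquad 1\le j\le\ell.
$$

Cascades of every finite length therefore occur. For $n=2$, formulas (4.10) and (4.11) reduce to the threshold, latitude and angular velocity in equations (4.49), (4.43) and (4.41b) of [1].

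### 4.3. Dynamics on regular orbits

Now let $S=\{\alpha_1,\dots,\alpha_d\}$ consist of all simple roots, so that $K=T$ and $d=\operatorname{rank}G$. Let $\mathcal C$ be the cone spanned by $S$. By Kostant's convexity theorem [15], the orbit of $H\in\mathfrak t_+$ projects onto the convex hull of its Weyl orbit in $\mathfrak t$. This hull contains $A$ exactly when $H-A\in\mathcal C$. Hence $\Delta=\mathfrak t_+\cap(A+\mathcal C)$.

The point $\lambda'=cA+\sum m_i\alpha_i$ of $cA+\mathcal C$ nearest to $B$ is characterized by

$$
m_i\ge0,\qquad \alpha_i(\lambda')\ge\alpha_i(B),\quad\text{with equality if }m_i>0. \tag{4.12}
$$

It is thus strictly dominant, and $\lambda=\lambda'$.

The $m_i$ are nonincreasing in $c$. To see this, let $c'<c$ and write

$$
\sum\big(m_i(c)-m_i(c')\big)\alpha_i=\delta_+-\delta_-,
$$

separating positive and negative coefficients. If $\alpha_i$ occurs in $\delta_+$, then (4.12) gives $\alpha_i(\delta_+-\delta_-)\le(c'-c)\alpha_i(A)<0$. Distinct simple roots have nonpositive inner products. So $\delta_+\neq0$ would imply $|\delta_+|^2\le\langle\delta_+,\delta_+-\delta_-\rangle<0$, which is impossible.

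The $m_i$ are continuous in $c$ and vanish for $\beta\ge\beta_c$. As $c\to0$ they tend to the coefficients of $B$, which are positive. Hence there are thresholds $\beta^{(i)}\in(0,\beta_c]$ such that

$$
I:=\{i:\ m_i>0\}=\{i:\ \beta<\beta^{(i)}\}.
$$

Let $X=\mathrm{Ad}_gA\in\mathcal A$, and let $\varpi_1,\dots,\varpi_d$ be the basis dual to the simple roots. For $i\notin I$, (3.10) gives

$$
\langle\lambda,\mathrm{Ad}_g\varpi_i\rangle=c\langle A,\varpi_i\rangle=\langle\lambda,\varpi_i\rangle.
$$

Since $G_\lambda=T$, the equality case of (3.9) yields $\mathrm{Ad}_g\varpi_i=\varpi_i$. Thus $X$ commutes with $\varpi_i$. Let $R(X)$ be the set of positive roots in whose planes $X$ has a nonzero component. We have shown that $R(X)$ lies in the span of the $\alpha_i$ with $i\in I$.

Assume that the numbers $\alpha_i(B)$ are rationally independent. The rotation (3.4) through $X$ is then dense in $\mathrm{Ad}(T)X$, a torus of dimension $\dim\operatorname{span}R(X)\le|I|$.

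If this dimension is smaller than $|I|$, some nonzero rational combination $\eta$ of the $\alpha_i$, $i\in I$, is orthogonal to $R(X)$. Fix one such $\eta$ for each of the finitely many possible pairs $(I,R(X))$. Since $\eta\in\mathfrak k_X$, (3.10) and (4.12) give

$$
c\,\langle A,\mathrm{Ad}_{g^{-1}}\eta\rangle=\langle\lambda,\eta\rangle=\langle B,\eta\rangle\ne0.
$$

The vector $\mathrm{Ad}_{g^{-1}}\eta$ lies in $\mathfrak t$, and hence in the Weyl orbit of $\eta$. So only finitely many values of $c$ are possible.

**Theorem 4.** *Let $\mathcal O$ be regular and the $\alpha_i(B)$ rationally independent. For all but finitely many $\beta>0$, almost every solution on $\mathcal O$ is asymptotic to a quasiperiodic motion with exactly $\#\{i:\beta<\beta^{(i)}\}$ independent frequencies. As $\beta$ decreases, this number increases monotonically from $0$ to $\operatorname{rank}G$.*

## 5. Conclusion

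The global Hopf bifurcation of [1] is the rank-one case of a phenomenon found on every type of adjoint orbit of a compact semisimple group. Two facts account for it. In a rotating frame the system has a decreasing energy. The potential in that frame is, up to constants, the squared norm of a moment map, so all of its local minima are global. In higher rank the first bifurcation can be followed by others, which we have determined for Hermitian symmetric and regular orbits. The tori are group orbits, which is why their frequencies do not lock.

These results concern (2.3) and its two variants. We make no claim about the unconstrained equation (1.1) in higher rank, or about the auxiliary system (4.22) of [1] away from its sphere. On non-symmetric orbits our proof needs either operator-valued inertia and friction or the modified force of Section 2. The case of scalar coefficients together with the force $e^XYe^{-X}-Y$ remains open there.

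## Appendix

Here we prove the two assertions made after (3.5). Put $W=\omega^2U$, $v=\dot y$ and $w=\operatorname{grad}W(y)$. The letters $C$ and $\delta$ denote positive constants, which may depend on the solution and change from line to line.

We first show that every admissible solution converges in the rotating frame. The argument adapts that of Haraux and Jendoubi [16]. From (3.1),

$$
\dot{\mathcal E}=-\langle Dv,v\rangle+\langle f,v\rangle.
$$

By (3.3) this is at most $C(1+|v|^2)$, so the solution exists for all $t\ge0$. For large $t$,

$$
\dot{\mathcal E}\le-\delta|v|^2+Ce^{-2\tau t}. \tag{A.1}
$$

Hence $v$ is bounded and $|f|\le Ce^{-\tau t}$. Next,

$$
\frac{d}{dt}\langle v,w\rangle=-|w|^2+\langle f-(D+\Gamma)v,w\rangle+\operatorname{Hess}W(v,v)
\le-\tfrac12|w|^2+C|v|^2+Ce^{-2\tau t}.
$$

Set

$$
L=\mathcal E+\varepsilon\langle v,w\rangle+Me^{-2\tau t},\qquad s=|v|+|w|+e^{-\tau t}.
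$$

With $\varepsilon$ small and $M$ large, we obtain for large $t$

$$
\dot L\le-\delta s^2. \tag{A.2}
$$

Since $L$ is bounded below, $s^2$ is integrable. Since $s$ is Lipschitz, $s\to0$. Thus $L$ decreases strictly to a limit $W_\infty$, and $W(y(t))\to W_\infty$.

The function $W$ is real analytic on a compact manifold. By the Łojasiewicz inequality [17], there is $\zeta\in(0,\frac12]$ such that

$$
|W-W_\infty|^{1-\zeta}\le C|\operatorname{grad}W|
$$

near the level set $W=W_\infty$. As $0<L-W_\infty\le|W-W_\infty|+Cs^2$, it follows that $(L-W_\infty)^{1-\zeta}\le Cs$ for large $t$. Together with (A.2) this gives

$$
-\frac{d}{dt}(L-W_\infty)^\zeta\ge\delta s.
$$

So $s$ is integrable and the curve $y$ has finite length. It converges to a critical point $y_*$, and $\dot y\to0$. Since the radial variables also converge, the first assertion follows.

For the second assertion, fix the limiting orbit. Equation (3.1) and the radial equation form a smooth autonomous system. For (2.3b) the radial equation is $\dot u=-\beta(u-u(\infty))$. The linearization at the equilibrium over $y_*$ is block triangular, with one block

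$$
\ddot z+(D+\Gamma)\dot z+Qz=0,\qquad Q=\operatorname{Hess}W(y_*). \tag{A.3}
$$

Suppose that $Q$ has a negative eigenvalue. We need the Kelvin–Tait–Chetaev instability in a form that allows $Q$ to be singular. For small $\varepsilon$, the function

$$
L_0=\tfrac12|\dot z|^2+\tfrac12\langle Qz,z\rangle+\varepsilon\langle\dot z,Qz\rangle
$$

satisfies $\dot L_0\le-\delta(|\dot z|^2+|Qz|^2)$. Since $Q$ is symmetric, $|\langle Qz,z\rangle|\le C|Qz|^2$. Therefore $\dot L_0\le-\delta|L_0|$, and a solution starting with $L_0<0$ grows exponentially. So the linearization has an eigenvalue with positive real part.

Apply the centre-stable manifold theorem [18, Theorem III.7] to the time-one map. Each such equilibrium has an open neighbourhood in which the points whose forward orbits stay in the neighbourhood lie on a $C^1$ submanifold of positive codimension. As in [19], cover all these equilibria by countably many such neighbourhoods.

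A solution converging to one of these equilibria lies on one of the corresponding submanifolds at some integer time. The flow maps are local diffeomorphisms, so the initial data of such solutions form a null set. This holds among the data with the given limiting orbit. The same argument without radial variables applies on $T\mathcal O$.

Finally, the exceptional set in the full phase space is Borel, because it is defined by $\lim U(y(t))>\min U$. By (2.5), the numbers $u_\alpha(\infty)$ are part of a coordinate system on the phase space. Fubini's theorem now shows that the exceptional set has measure zero.
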